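\documentclass[12pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\let\ge\geqslant
\let\le\leqslant

\newtheorem{DEF}{Definition}[section]
\newtheorem{REM}[DEF]{Remark}
\newtheorem{TM}[DEF]{Theorem}
\newtheorem{PROP}[DEF]{Proposition}
\newtheorem{LM}[DEF]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the Harnack inequality\\ for subordinate random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the scale invariant Harnack inequality of Mimica and \v{S}ebek for subordinate random walks on $\bbZ^d$. A renewal formula extends each non-negative harmonic function to a solution of the heat equation of the simple random walk, and two elementary bounds for such solutions complete the argument. No estimate of the transition probabilities or Green functions of the subordinate walk is needed. The proof applies in every dimension and to every Bernstein function with lower scaling at zero.
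\end{abstract}

\section{Introduction}
\noindent
Fix $d \ge 1$ and write $e_1, \ldots, e_d$ for the unit coordinate vectors of $\bbZ^d$. Let $Z = (Z_m)_{m \ge 0}$ be the simple random walk, whose increments $Y_m := Z_m - Z_{m-1}$ are independent and uniform on $\{\pm e_1, \ldots, \pm e_d\}$. Its transition operator is
\begin{equation*}
	Qh(x) := \frac{1}{2d} \sum_{i = 1}^d \bigl(h(x + e_i) + h(x - e_i)\bigr).
\end{equation*}
We run $Z$ with a random clock built from a Bernstein function
\begin{equation}\label{eq:phi}
	\phi(\lambda) = \int_{(0, \infty)} (1 - e^{-\lambda t})\, \mu(dt), \qquad \phi(1) = 1,
\end{equation}
where $\mu$ is a measure which integrates $1 \wedge t$. The numbers
\begin{equation*}
	c_k^\phi := \int_{(0, \infty)} \frac{t^k}{k!} e^{-t}\, \mu(dt), \qquad k \in \bbN,
\end{equation*}
are positive and add up to $\phi(1) = 1$. Take $R, R_1, R_2, \ldots$ independent of each other and of $Z$, each equal to $k$ with probability $c_k^\phi$, and put $T_0 := 0$, $T_n := R_1 + \cdots + R_n$. The \emph{subordinate random walk} is $X_n := Z_{T_n}$, and its transition operator is
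\begin{equation*}
	P = \sum_{k = 1}^\infty c_k^\phi Q^k.
\end{equation*}
Our only further assumption is lower scaling at zero: for some $a_1 > 0$ and $\gamma_1 > 0$,
\begin{equation}\label{eq:scaling}
	\frac{\phi(\lambda')}{\phi(\lambda)} \ge a_1 \Bigl(\frac{\lambda'}{\lambda}\Bigr)^{\gamma_1}, \qquad 0 < \lambda \le \lambda' \le 1.
\end{equation}

\begin{DEF}
	A function $f \colon \bbZ^d \to [0, \infty)$ is called harmonic in a set $B \subset \bbZ^d$, with respect to $X$, if $Pf = f$ on $B$.
\end{DEF}

Balls are denoted by $B(x, r) := \{y \in \bbZ^d : |y - x| < r\}$, where $|\cdot|$ is the Euclidean norm.

\begin{TM}[Harnack inequality]\label{tm:Harnack}
	Let $d \ge 1$ and let $\phi$ satisfy \eqref{eq:phi} and \eqref{eq:scaling}. To every $a < 1$ there corresponds $c_a < \infty$ with the following property. Whenever $x \in \bbZ^d$, $n \in \bbN$ and $f \colon \bbZ^d \to [0, \infty)$ is harmonic in $B(x, n)$ with respect to $X$,
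	\begin{equation*}
		f(x_1) \le c_a f(x_2), \qquad x_1, x_2 \in B(x, an).
	\end{equation*}
\end{TM}

This contains the main theorem of Mimica and \v{S}ebek \cite[Theorem 1.3]{MS}. There $\phi$ is also assumed to be a complete Bernstein function and, for $d \le 2$, to have upper scaling with an exponent $\gamma_2 < 1$. We use neither assumption.

Discrete subordination is due to Bendikov and Saloff-Coste \cite{BS}. The proof in \cite{MS} requires transience, and proceeds through two-sided estimates of the one-step probabilities, the Green function, the Green function of a ball and the Poisson kernel. Cygan and \v{S}ebek \cite{CS} later obtained a parabolic Harnack inequality by the iteration method of Bass and Levin \cite{BL}, for complete Bernstein functions with both scaling conditions. Both papers rely on the estimate $\bbP(X_1 = z) \asymp |z|^{-d} \phi(|z|^{-2})$, which does not follow from lower scaling alone; see Remark~\ref{rem:example}. In continuous space the closest result is that of Grzywny \cite{Gr}, who treated subordinate Brownian motions under lower scaling only, using potential kernel estimates and the Bass--Levin method. Some condition is needed in that setting, by an example of Malmquist \cite{Ma}.

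Our proof transfers the problem to the simple random walk. We extend $f$ to a sequence $F_0 = f, F_1, F_2, \ldots$ of non-negative functions satisfying $F_m = QF_{m+1}$ wherever $f$ is harmonic. For any such sequence, the values of $F_0$ near a point are bounded above by a space-time average of $F$ over early times, and below by an average over later times. For our particular sequence, \eqref{eq:scaling} shows in one line that the early average is controlled by the later one. This is the Harnack inequality. Apart from textbook tools, the only results we quote are the Gaussian upper bound and the local limit theorem for $Z$.

The idea of proving a non-local Harnack inequality by extension to a local equation is familiar from Caffarelli and Silvestre \cite{CaS}, whose extension is elliptic. Ours is defined by the overshoot of the clock $T$. Stopping a subordinate process when its clock passes an exit time of the underlying process appears in Song and Vondra\v{c}ek \cite{SV} and Hurd and Kuznetsov \cite{HK}, and Markov processes time-changed by an overshoot are studied by Bio\v{c}i\'c and Toaldo \cite{BT}. The auxiliary results of Sections~\ref{sec:prelim} and~\ref{sec:caloric} are classical in nature and are credited where they occur. What we believe to be new is Section~\ref{sec:extension} and its use in Section~\ref{sec:proof}.

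Section~\ref{sec:prelim} recalls the bounds for $Z$ and proves a growth property of the renewal function of $T$. Section~\ref{sec:caloric} contains the two bounds for solutions of the heat equation. The extension is constructed in Section~\ref{sec:extension}, and Theorem~\ref{tm:Harnack} is proved in Section~\ref{sec:proof}.

We write $\bbP_x$ and $\bbE_x$ when $Z_0 = x$, and omit the index when $x = 0$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ have their usual meaning, and $D_r := \{z \in \bbZ^d : \|z\|_\infty < r\}$. For $h \ge 0$ and $D \subset \bbZ^d$ we abbreviate $h(D) := \sum_{z \in D} h(z)$. Sums of non-negative terms may be infinite, and $0 \cdot \infty = 0$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum. The constants $C_1, \ldots, C_5$, $K$ and $L$ keep their values once chosen, and depend only on $d$, $a_1$, $\gamma_1$ and $c_1^\phi$.

\section{Preliminaries}\label{sec:prelim}

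\subsection{Transition probabilities of the simple random walk}
\noindent
Put $q_m(z) := \bbP(Z_m = z)$. By \cite[Theorem 2.1]{HS}, there is $C = C(d)$ such that $q_m(z) \le C m^{-d/2} e^{-|z|^2/(Cm)}$ for all $m \in \bbN$ and $z \in \bbZ^d$. Since $v \mapsto v^\beta e^{-v}$ is bounded on $(0, \infty)$ for each $\beta \ge 0$, this gives
\begin{equation}\label{eq:upper}
	q_m(z) \le C_1 \min\bigl\{m^{-d/2},\ |z|^{-d},\ m |z|^{-d-2}\bigr\}, \qquad m \in \bbN,\ z \in \bbZ^d,
\end{equation}
where the last two terms are infinite for $z = 0$. The local limit theorem \cite[Theorem 1.2.1]{La} states that $q_m(z) = 2 (d/(2\pi m))^{d/2} e^{-d|z|^2/(2m)} + O(m^{-d/2-1})$, uniformly over all $z$ for which $m + \|z\|_1$ is even. Hence there is $C_2 > 0$ such that, for $m \in \bbN$,
\begin{equation}\label{eq:lower}
	q_m(z) \ge C_2 m^{-d/2} \qquad \text{if } |z|^2 \le m \text{ and } m + \|z\|_1 \text{ is even}.
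\end{equation}
Indeed, this is immediate for large $m$. For the finitely many remaining pairs $(m, z)$ we have $q_m(z) > 0$, because $\|z\|_1 \le |z|^2 \le m$.

\subsection{The renewal function}
\noindent
For $j \ge 0$ and $N \in \bbN$ let
\begin{equation*}
	u_j := \sum_{n = 0}^\infty \bbP(T_n = j), \qquad U(N) := \sum_{j = 0}^{N - 1} u_j.
\end{equation*}
Then $u_0 = 1$, and decomposing according to the last step of $T$ gives the renewal equation
\begin{equation}\label{eq:renewal}
	u_m = \sum_{j = 0}^{m - 1} u_j c_{m - j}^\phi, \qquad m \in \bbN.
\end{equation}
The next lemma is the only place where \eqref{eq:scaling} enters. Its proof starts with Erickson's bound on the renewal function \cite{Er}. Lower scaling is used in a similar way for the potential measure in \cite[Section 3.1]{Gr}.

\begin{LM}\label{lm:U}
	There exists $K \in \bbN$ such that $U(KN) \ge 2U(N)$ for all $N \in \bbN$.
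\end{LM}
\begin{proof}
	The stopping time $\nu := \min\{n : T_n \ge N\}$ is at most $N$. It equals the number of indices $n \ge 0$ with $T_n < N$, so $\bbE[\nu] = U(N)$. Since $N \le \sum_{n = 1}^{\nu} (R_n \wedge N) \le 2N$, Wald's identity gives
	\begin{equation*}
		1 \le U(N)\, \bbE[1 \wedge (R/N)] \le 2.
	\end{equation*}
	For $0 < \lambda \le 1$, summing the exponential series yields
	\begin{equation*}
		\bbE\bigl[1 - (1 - \lambda)^R\bigr] = \int_{(0, \infty)} \bigl(e^t - e^{(1 - \lambda) t}\bigr) e^{-t}\, \mu(dt) = \phi(\lambda).
	\end{equation*}
	Moreover, $\frac12 (1 \wedge \lambda R) \le 1 - e^{-\lambda R} \le 1 - (1 - \lambda)^R \le 1 \wedge \lambda R$. Taking $\lambda = 1/N$, we conclude that $\frac12 \le U(N) \phi(1/N) \le 2$. By \eqref{eq:scaling},
	\begin{equation*}
		\frac{U(KN)}{U(N)} \ge \frac14\, \frac{\phi(1/N)}{\phi(1/(KN))} \ge \frac{a_1}{4} K^{\gamma_1},
	\end{equation*}
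	and it remains to choose $K$ with $a_1 K^{\gamma_1} \ge 8$.
\end{proof}

\section{Estimates for caloric functions}\label{sec:caloric}
\noindent
This section concerns the simple random walk only.

\begin{DEF}
	A sequence $F = (F_m)_{m \ge 0}$ of functions $F_m \colon \bbZ^d \to [0, \infty]$ is called caloric in $B \subset \bbZ^d$ if $F_m = QF_{m+1}$ on $B$ for every $m \ge 0$.
\end{DEF}

For $r \in \bbN$ let $\tau_r := \min\{m \ge 0 : Z_m \notin D_r\}$. If $F$ is caloric in $D_r$, then the Markov property and induction on $s$ give
\begin{equation}\label{eq:stopping}
	F_0(x) = \bbE_x\bigl[F_{s \wedge \tau_r}(Z_{s \wedge \tau_r})\bigr], \qquad x \in D_r,\ s \in \bbN.
\end{equation}
We derive an upper and a lower bound for $F_0$ from this identity. The upper bound uses a form of the ballot theorem; compare \cite[Chapter III]{Fe}.

\begin{LM}\label{lm:ballot}
	If $r, m \in \bbN$ and $\|z\|_\infty = r$, then $\bbP(\tau_r = m,\, Z_m = z) \le \frac{r}{m}\, q_m(z)$.
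\end{LM}
\begin{proof}
	By symmetry we may assume that $z \cdot e_1 = r$. On the event in question, $Z$ avoids the hyperplane $H := \{x : x \cdot e_1 = r\}$ up to time $m - 1$, and then steps from $z - e_1$ to $z$. By reflection in $H$, the paths from $0$ to $z - e_1$ which meet $H$ correspond bijectively to all paths of the same length from $0$ to $z + e_1$. Therefore
	\begin{equation*}
		\bbP(\tau_r = m,\, Z_m = z) \le \frac{q_{m-1}(z - e_1) - q_{m-1}(z + e_1)}{2d} = \bbE\bigl[(Y_m \cdot e_1) \ind_{\{Z_m = z\}}\bigr].
	\end{equation*}
	The last expectation does not change when $Y_m$ is replaced by any of $Y_1, \ldots, Y_m$. Hence it equals $\frac1m \bbE[(Z_m \cdot e_1) \ind_{\{Z_m = z\}}] = \frac{r}{m} q_m(z)$.
\end{proof}

The following is a discrete version of the parabolic mean value inequality of Moser \cite{Mo}.

\begin{PROP}\label{prop:upper}
	There exists $C_3 > 0$ such that, if $n \in \bbN$ and $F$ is caloric in $D_{2n}$, then
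	\begin{equation*}
		F_0(0) \le C_3 n^{-d-2} \sum_{m = 1}^{2n^2} F_m(D_{2n}).
	\end{equation*}
\end{PROP}
\begin{proof}
	Take integers $r$ and $s$ with $n \le r < 2n$ and $n^2 < s \le 2n^2$. Split \eqref{eq:stopping} according to whether $\tau_r > s$ or $\tau_r \le s$. By Lemma~\ref{lm:ballot} and \eqref{eq:upper},
	\begin{align*}
		F_0(0)
		& \le \sum_{z \in D_r} q_s(z) F_s(z) + \sum_{m = 1}^{s} \sum_{\|z\|_\infty = r} \frac{r}{m}\, q_m(z) F_m(z) \\
		& \le C_1 n^{-d} F_s(D_{2n}) + C_1 n^{-d-1} \sum_{m = 1}^{2n^2} \sum_{\|z\|_\infty = r} F_m(z).
	\end{align*}
	Average over the $n^2$ values of $s$ and the $n$ values of $r$. The sets $\{\|z\|_\infty = r\}$ are disjoint subsets of $D_{2n}$, so the claim follows with $C_3 = 2C_1$.
\end{proof}

The lower bound comes from the usual near-diagonal estimate for a killed heat kernel, as in \cite{FS}. We use two adjacent starting points because $Z$ is periodic.

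\begin{PROP}\label{prop:lower}
	Let $K$ be as in Lemma~\ref{lm:U}. There exist an integer $L \ge 3$ and $C_4 > 0$ such that, if $n \in \bbN$, $N := 16dn^2$ and $F$ is caloric in $D_{Ln}$, then
	\begin{equation*}
		F_0(y) + F_0(y + e_1) \ge C_4 n^{-d} F_m(D_{2n}), \qquad \|y\|_\infty \le n,\quad N < m \le (K + 1) N.
	\end{equation*}
\end{PROP}
\begin{proof}
	Write $\tau := \tau_{Ln}$ and fix $z \in D_{2n}$. For one of the two points $w \in \{y, y + e_1\}$ the number $m + \|z - w\|_1$ is even. For this point $|z - w|^2 \le d(4n)^2 < m$, so \eqref{eq:lower} applies to $q_m(z - w)$. Also $|z - Z_\tau| \ge (L - 2)n$. The strong Markov property and \eqref{eq:upper} now give
	\begin{align*}
		\bbP_w(Z_m = z,\, \tau > m)
		& = q_m(z - w) - \bbE_w\bigl[q_{m - \tau}(z - Z_\tau) \ind_{\{\tau < m\}}\bigr] \\
		& \ge \Bigl(C_2 \bigl(16d(K + 1)\bigr)^{-d/2} - C_1 (L - 2)^{-d}\Bigr) n^{-d} =: C_4 n^{-d}.
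	\end{align*}
	Choose $L$ so large that $C_4 > 0$. By \eqref{eq:stopping} with $s = m$,
	\begin{equation*}
		F_0(y) + F_0(y + e_1) \ge \sum_{z \in D_{2n}} F_m(z) \sum_{w \in \{y, y + e_1\}} \bbP_w(Z_m = z,\, \tau > m) \ge C_4 n^{-d} F_m(D_{2n}). \qedhere
	\end{equation*}
\end{proof}

\section{Caloric extension of a harmonic function}\label{sec:extension}
\noindent
Given $f \colon \bbZ^d \to [0, \infty)$, define
\begin{equation}\label{eq:extension}
	g_i := \sum_{k = i}^\infty c_k^\phi Q^{k - i} f \quad (i \in \bbN), \qquad F_0 := f, \qquad F_m := \sum_{j = 0}^{m - 1} u_j g_{m - j} \quad (m \in \bbN).
\end{equation}
In probabilistic terms, $F_m(z) = \bbE_z[f(Z_{O_m})]$, where $O_m := \min\{T_n - m : T_n \ge m\}$ is the time from $m$ until the next renewal. This explains the definition, but only \eqref{eq:extension} is used below.

\begin{LM}\label{lm:caloric}
	If $f$ is harmonic in $B$ with respect to $X$, then $F$ is caloric in $B$.
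\end{LM}
\begin{proof}
	By definition, $g_i = c_i^\phi f + Qg_{i+1}$ and $Qg_1 = Pf$ on $\bbZ^d$. Thus $f = Qg_1$ on $B$. Since $F_1 = g_1$, this says that $F_0 = QF_1$ on $B$. For $m \in \bbN$, the renewal equation \eqref{eq:renewal} shows that on $B$
	\begin{equation*}
		F_m = \sum_{j = 0}^{m - 1} u_j \bigl(c_{m - j}^\phi f + Qg_{m + 1 - j}\bigr) = u_m Qg_1 + \sum_{j = 0}^{m - 1} u_j Qg_{m + 1 - j} = QF_{m+1}. \qedhere
	\end{equation*}
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} involve disjoint ranges of times. The convolution structure of \eqref{eq:extension} lets us pass from the first range to the second.

\begin{LM}\label{lm:shift}
	For every $N \in \bbN$ we have, pointwise on $\bbZ^d$,
	\begin{equation*}
		\sum_{m = 1}^{N} F_m \le \sum_{m = N + 1}^{(K + 1)N} F_m.
	\end{equation*}
\end{LM}
\begin{proof}
	The function $F_m$ is the sum of the non-negative terms $u_j g_i$ with $j \ge 0$, $i \ge 1$ and $i + j = m$. Lemma~\ref{lm:U} says that $\sum_{j = 0}^{N-1} u_j \le \sum_{j = N}^{KN - 1} u_j$. Hence
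	\begin{equation*}
		\sum_{m = 1}^{N} F_m \le \sum_{j = 0}^{N - 1} u_j \sum_{i = 1}^{N} g_i \le \sum_{j = N}^{KN - 1} u_j \sum_{i = 1}^{N} g_i \le \sum_{m = N + 1}^{(K + 1)N} F_m. \qedhere
	\end{equation*}
\end{proof}

\section{Proof of the Harnack inequality}\label{sec:proof}
\noindent
Put $\kappa := 2d / c_1^\phi$. If $f$ is harmonic in $B$, then $f \ge c_1^\phi Qf$ on $B$, and so
\begin{equation}\label{eq:neighbours}
	f(v) \le \kappa f(w), \qquad w \in B,\ |v - w| = 1.
\end{equation}

\begin{PROP}\label{prop:local}
	There exists $C_5 \ge \kappa$ such that, if $n \in \bbN$ and $f \colon \bbZ^d \to [0, \infty)$ is harmonic in $D_{Ln}$ with respect to $X$, then $f(0) \le C_5 f(y)$ whenever $\|y\|_\infty \le n$.
\end{PROP}
\begin{proof}
	Let $F$ be given by \eqref{eq:extension} and let $N := 16dn^2$. By Lemma~\ref{lm:caloric}, $F$ is caloric in $D_{Ln}$. Applying in turn Proposition~\ref{prop:upper}, Lemma~\ref{lm:shift} and Proposition~\ref{prop:lower}, we obtain
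	\begin{equation*}
		f(0) \le \frac{C_3}{n^{d+2}} \sum_{m = 1}^{N} F_m(D_{2n}) \le \frac{C_3}{n^{d+2}} \sum_{m = N + 1}^{(K + 1)N} F_m(D_{2n}) \le \frac{16dKC_3}{C_4} \bigl(f(y) + f(y + e_1)\bigr).
	\end{equation*}
	Finally, $f(y + e_1) \le \kappa f(y)$ by \eqref{eq:neighbours}.
\end{proof}

The theorem follows by a chain argument.

\begin{proof}[Proof of Theorem~\ref{tm:Harnack}]
	We may assume that $0 < a < 1$ and, since $P$ commutes with translations, that $x = 0$. Put $k := \lfloor (1 - a)n / (L\sqrt{d}) \rfloor$. We claim that
	\begin{equation}\label{eq:link}
		f(v) \le C_5 f(w), \qquad v, w \in B(0, an),\quad \|v - w\|_1 \le k \vee 1.
	\end{equation}
	For $k = 0$ this follows from \eqref{eq:neighbours}. For $k \ge 1$ we have $v + D_{Lk} \subset B(0, n)$, and Proposition~\ref{prop:local} applies to $f(v + \cdot)$ with $k$ in place of $n$.

	Each of $x_1, x_2$ can be joined to $0$ by unit steps which decrease the absolute value of a coordinate. This gives a nearest-neighbour path from $x_1$ to $x_2$ inside $B(0, an)$ with at most $2\sqrt{d}\, n$ steps. Since $k \vee 1 \ge (1 - a)n / (2L\sqrt{d})$, the path can be cut into at most $M := \lceil 4dL / (1 - a) \rceil$ pieces, each with at most $k \vee 1$ steps. Applying \eqref{eq:link} to each piece gives $f(x_1) \le C_5^M f(x_2)$, and $C_5^M$ does not depend on $n$ or $f$.
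\end{proof}

\begin{REM}\label{rem:example}
	The estimate $\bbP(X_1 = z) \asymp |z|^{-d} \phi(|z|^{-2})$, stated under lower scaling alone in Proposition~3.2 of the January 2017 version of \cite{MS}, needs a further hypothesis. The complete Bernstein function $\phi(\lambda) = 2\lambda / (1 + \lambda)$ satisfies \eqref{eq:scaling} with $a_1 = 1/2$ and any $\gamma_1 \le 1$. Here $\mu(dt) = 2e^{-t} dt$ and $c_k^\phi = 2^{-k}$, so $\bbP(X_1 = z) \le \bbP(R \ge |z|) \le 2^{1 - |z|}$, whereas $|z|^{-d} \phi(|z|^{-2})$ is of order $|z|^{-d-2}$. The proof above covers this walk as well, since the law of $R$ enters only through $c_1^\phi > 0$ and the conclusion of Lemma~\ref{lm:U}.
\end{REM}

\end{document}
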